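\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{coro}[dfn]{Corollary}

\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bG}{{\mathbb{G}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\End}{{\rm End}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{{\Large Poles of invariant forms and equivariant
compactifications of $\bG_a^3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Hassett and Tschinkel
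on smooth projective equivariant compactifications $X$ of $\bG_a^3$
with irreducible boundary $D$ (\cite{HT}, Theorem 6.1). The theorem says
that $X$ is either $\bP^3$, with one of four actions, or the quadric
$Q_3$, with a unique action.

The anticanonical class of $X$ is a multiple $rD$ of the boundary.
When $r\ge 3$, the classical criterion of Kobayashi and Ochiai identifies
$X$. The difficulty is to exclude $r=2$. In \cite{HT} this is done with
Furushima's classification of compactifications of $\bA^3$ \cite{Fur},
which leaves the quintic Del Pezzo threefold with two possible
boundaries. These are then ruled out by projecting from a line.
One can also go through the list of Fano threefolds of index two and
their automorphism groups \cite{KPS}. The closest result to ours is due
to Fu and Montero (\cite{FM}, Proposition 2.4). They prove $r\ge 3$ in
higher dimensions as well, provided that the variety of minimal rational
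tangents at a general point is smooth. Their proof rests on the work of
Fu and Hwang \cite{FH} on minimal rational curves.

Our aim is to obtain $r\ge 3$ from a computation at the generic point
of $D$. The invariant volume form has a pole of order $r$, and
contracting it with invariant vector fields cannot make the pole worse.
On the other hand, for suitable linear coordinates one of the forms
$dx_1$ and $dx_1\wedge dx_2$ has a pole of order at least three.
This works in every dimension $n\ge 2$, with no further hypothesis.
It uses neither rational curves nor any classification of threefolds.
Apart from textbook facts, the only result that we quote in proving the
theorem is the Kobayashi--Ochiai criterion, which the earlier proofs
also use.

Section 2 contains the bound $r\ge 3$; this is the new step.
In sections 3 and 4 we determine the actions on projective spaces and
on quadrics. Those results are known, and we prove them to keep the
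argument complete. The theorem is assembled in section 5.
The lists of examples and questions are not used in the proofs.

\section{Generalities}

The ground field $F$ is algebraically closed of characteristic zero.
We write $\bG=\bG_a^n$, and $\fg$ for its Lie algebra.

\subsection{Definitions}

\begin{dfn}
A $\bG$-{\em variety} is an irreducible variety $X$ together with a
$\bG$-action which has a dense open orbit with trivial stabilizer.
Such an action is a $\bG$-{\em structure} on $X$. The complement $D$ of
the open orbit is the {\em boundary}. Two structures are
{\em equivalent} if an isomorphism of varieties carries one to the
other, up to an automorphism of $\bG$.
\end{dfn}

We choose a base point and identify the open orbit with $\bG$.
Polynomials in linear coordinates $x_1,\ldots,x_n$ on $\bG$ then become
rational functions on $X$.

\subsection{Line bundles}

\begin{lem}\label{lem:pic}
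Let $X$ be a smooth projective $\bG$-variety. Then $D$ is a divisor,
and its components form a basis of $\Pic(X)$. If $D$ is irreducible,
then it is ample and every nonconstant polynomial has a pole along $D$.
\end{lem}

{\em Proof.}
The complement of an affine open set has pure codimension one.
The components of $D$ generate $\Pic(X)$ because $F[x_1,\ldots,x_n]$ is
factorial, and they are independent because its units are constant.
Let $D$ be irreducible. An ample divisor is equivalent to $mD$ for some
$m$, and $m>0$ since $D$ is effective. A polynomial with no pole along
$D$ is regular on $X$, hence constant.
\qed

Suppose that $D$ is very ample. The space $H^0(X,\cO(D))$ consists of
the polynomials with at most simple poles along $D$, so it is stable
under translations. Hence $\bG$ acts linearly on the dual space $V$, and
the embedding of $X$ in the space $\bP(V)$ of lines in $V$ is
equivariant. Since $\fg$ acts on polynomials by derivatives with constant
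coefficients, it acts on $V$ by commuting nilpotent operators, and
$\bG$ acts by their exponentials. Let $e\in V$ be evaluation at the base
point. Then
\begin{equation}\label{eq:cyclic}
\bG\cdot e \text{ spans } V, \quad\text{and}\quad
\fg\to V,\ S\mapsto Se, \text{ is injective.}
\end{equation}
Indeed, a polynomial is determined by its values, and if $Se=0$ then
$\exp(S)$ fixes the base point. We regard $\fg$ as a subspace of
$\End(V)$.

\subsection{Differential forms and the anticanonical class}

The vector fields of the action were used in \cite{HT}, Theorem 2.7,
to prove $r\ge 2$. We use them to compare the poles of invariant forms
of different degrees.

\begin{theo}\label{theo:index}
Let $X$ be a smooth projective $\bG_a^n$-variety with irreducible
boundary $D$, where $n\ge 2$. Then $-K_X\sim rD$ with $r\ge 3$.
\end{theo}

{\em Proof.}
The form $\omega=dx_1\wedge\ldots\wedge dx_n$ has no zeros or poles on
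$\bG$, so its divisor is $-rD$ for some integer $r$. Since $\bG$ acts
on $X$, the vector fields $\partial/\partial x_i$ are regular on all of
$X$. Contracting $\omega$ with them we obtain, up to sign, the forms
$dx_1$ and $dx_1\wedge dx_2$. Therefore these two forms have poles of
order at most $r$ along $D$, for any choice of linear coordinates.
It suffices to find a pole of order at least three.

Suppose first that some linear function, which we take to be $x_1$, has
a pole of order $m\ge 2$. At the generic point of $D$ write
$x_1=ut^{-m}$, where $t$ is an equation of $D$ and $u$ is a unit. Then
$$
dx_1=t^{-m-1}(t\,du-mu\,dt)
$$
has a pole of order $m+1\ge 3$.

Otherwise, by Lemma \ref{lem:pic}, every nonzero linear function has a
simple pole. At the generic point of $D$, the function $t=1/x_1$ is then
an equation of $D$, and $z=x_2/x_1$ is regular. If $z|_D$ were a
constant $c$, the linear function $x_2-cx_1=(z-c)/t$ would have no pole.
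So $z|_D$ is nonconstant, and $dt\wedge dz$ is nonzero at a general
point of $D$. Hence
$$
dx_1\wedge dx_2=d(1/t)\wedge d(z/t)=-t^{-3}\,dt\wedge dz
$$
has a pole of order three.
\qed

\subsection{Examples and questions}

\begin{enumerate}
\item The bound is attained by $\bP^2$, and both cases of the proof
occur there. The space $H^0(\bP^2,\cO(D))$ is spanned by $1,x_1,x_2$ for
one action and by $1,x_1,x_2+\frac12x_1^2$ for the other. In the latter
case $x_2$ has a double pole.
\item Irreducibility of $D$ is needed. On $\bP^1\times\bP^1$ both
boundary components have coefficient two in $-K_X$; each coordinate has
no pole along one of them.
\item The action is needed too. The quintic Del Pezzo threefold has
index two and contains $\bA^3$ with irreducible complement \cite{Fur}.
\end{enumerate}

\section{Projective spaces}

The next proposition is the Hassett--Tschinkel correspondence
(\cite{HT}, Proposition 2.15; see also \cite{KL}). We give the usual
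argument with a cyclic vector, as in \cite{AP}, section 2.

\begin{prop}\label{prop:pn}
Equivalence classes of $\bG_a^n$-structures on $\bP^n$ are in bijection
with isomorphism classes of commutative local $F$-algebras $(R,\fm)$ of
dimension $n+1$. The structure attached to $R$ is the action of
$\fm\simeq\bG_a^n$ on $\bP(R)$ through multiplication by $\exp(\fm)$.
Its boundary is the hyperplane $\bP(\fm)$.
\end{prop}

{\em Proof.}
Since $\exp:\fm\to 1+\fm$ is bijective, this action is simply transitive
on the complement of $\bP(\fm)$.

Conversely, take any structure on $\bP^n$. By Lemma \ref{lem:pic}, $D$
is a hyperplane, so $\bP^n=\bP(V)$. Let $R\subset\End(V)$ be the algebra
generated by $1$ and $\fg$. It is commutative and local, and its maximal
ideal $\fm$ contains $\fg$. The map $R\to V$, $a\mapsto ae$, is
surjective by (\ref{eq:cyclic}). It is injective because $ae=0$ implies
$aV=aRe=Rae=0$. Thus $V\simeq R$ as an $R$-module, and $\fg=\fm$ by
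dimension. So the structure is the one attached to $R$.

Finally, $R$ is the linear span of the unipotent lifts to $\GL(V)$ of
the elements of $\bG\subset\PGL(V)$. Equivalent structures therefore
give conjugate, hence isomorphic, algebras.
\qed

\begin{coro}\label{coro:p3}
Up to equivalence, $\bP^3$ has exactly four $\bG_a^3$-structures.
Their algebras are
$$
\frac{F[s]}{(s^4)},\qquad
\frac{F[s,u]}{(s^3,su,u^2)},\qquad
\frac{F[s,u]}{(s^2,u^2)},\qquad
\frac{F[s,u,w]}{(s,u,w)^2}.
$$
\end{coro}

{\em Proof.}
If $\dim\fm/\fm^2$ is $1$ or $3$, we get the first or the last algebra.
If it is $2$, then $\fm^2$ is a line and $\fm^3=0$. The algebra is then
determined by the nonzero binary quadratic form $\fm/\fm^2\to\fm^2$,
$a\mapsto a^2$. Rank one gives the second algebra and rank two the
third. These invariants distinguish the four cases.
\qed

This is the list of \cite{HT}, Proposition 3.3, with the misprint
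corrected as in \cite{HM}, section 3.

\section{Quadrics}

The following is proved in \cite{HT} for $n=3$, and by Sharoiko
\cite{Sh} in general. Our proof is a shortened form of the one by
Arzhantsev and Popovskiy (\cite{AP}, section 4), who also exploit
products of three commuting skew operators.

\begin{prop}\label{prop:qn}
For $n\ge 3$, a smooth quadric $Q_n\subset\bP^{n+1}$ has exactly one
$\bG_a^n$-structure up to equivalence. Its boundary is a tangent
hyperplane section.
\end{prop}

{\em Proof.}
Take a structure on $Q_n$. By Lemma \ref{lem:pic}, $D$ is a hyperplane
section, so $Q_n\subset\bP(V)$ is defined by a nondegenerate symmetric
bilinear form $b$. Since $\bG$ has no nontrivial characters, it preserves
$b$, and the elements of $\fg$ are skew.

By Borel's theorem there is a fixed point $[f]\in Q_n$, and $\fg f=0$
by nilpotence. The nonzero linear form $b(\cdot,f)$ is constant on
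$\bG\cdot e$, which spans $V$. We may therefore scale $f$ so that
$b(e,f)=1$. As $e$ and $f$ are isotropic,
$$
V=Fe\oplus E\oplus Ff,\qquad E=\langle e,f\rangle^{\perp}.
$$
For $S\in\fg$ we have $b(Se,e)=0$ and $b(Se,f)=-b(e,Sf)=0$. Hence
$S\mapsto Se$ maps $\fg$ to $E$. It is an isomorphism by
(\ref{eq:cyclic}), since $\dim E=n$.

Let $S,T,U\in\fg$. A product of three commuting skew operators is skew,
so $b(STe,Ue)=-b(USTe,e)=0$. Thus $STe$ is orthogonal to $E$. It is also
orthogonal to $f$, and $b(STe,e)=-b(Se,Te)$. It follows that
$STe=-b(Se,Te)f$. In other words, $\fg$ consists of the operators
\begin{equation}\label{eq:quadric}
S_u:\quad e\mapsto u,\qquad w\mapsto -b(u,w)f\ \ (w\in E),\qquad
f\mapsto 0,
\end{equation}
for $u\in E$. The orthogonal group of $b$ is transitive on pairs of
isotropic vectors $e,f$ with $b(e,f)=1$. This proves uniqueness.

Conversely, the operators (\ref{eq:quadric}) are skew and nilpotent,
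they commute, and
$$
\exp(S_u)\,e=e+u-\tfrac12 b(u,u)f .
$$
Every isotropic vector $v$ with $b(v,f)=1$ has this form for exactly one
$u\in E$. So we obtain a $\bG_a^n$-structure on $Q_n$ whose boundary is
cut out by $b(\cdot,f)=0$, the tangent hyperplane at $[f]$.
\qed

\section{Threefolds}

We recall the criterion of Kobayashi and Ochiai \cite{KO}. Let $Y$ be a
smooth projective variety of dimension $n$, and $H$ an ample divisor with
$-K_Y\sim rH$. If $r\ge n+1$, then $(Y,\cO(H))\simeq(\bP^n,\cO(1))$.
If $r=n$, then $(Y,\cO(H))\simeq(Q_n,\cO(1))$. This is proved over $\bC$,
and holds over $F$ by the Lefschetz principle.

\begin{theo}[Hassett--Tschinkel]\label{theo:main}
A smooth projective $\bG_a^3$-variety $X$ with irreducible boundary $D$
is equivalent to exactly one of the following:
\begin{enumerate}
\item $\bP^3$ with one of the four structures of Corollary
\ref{coro:p3}, where $D$ is a hyperplane;
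\item the smooth quadric $Q_3\subset\bP^4$ with the structure
(\ref{eq:quadric}), where $D$ is a tangent hyperplane section.
\end{enumerate}
All five cases occur.
\end{theo}

{\em Proof.}
By Lemma \ref{lem:pic} and Theorem \ref{theo:index}, $D$ is ample and
$-K_X\sim rD$ with $r\ge 3$. Hence $X\simeq\bP^3$ or $X\simeq Q_3$, by
the Kobayashi--Ochiai criterion. The structures and their boundaries are
given by Proposition \ref{prop:pn}, Corollary \ref{coro:p3} and
Proposition \ref{prop:qn}.
\qed

\subsection{Examples and questions}

\begin{enumerate}
\item Over $\bC$, Fu and Montero list the smooth projective
$\bG_a^n$-varieties of Picard number one and index at least $n-2$
(\cite{FM}, Theorem 1.1). For $n=5$ the list consists of $\bP^5$, $Q_5$
and the smooth hyperplane sections of $\Gr(2,5)$. By Theorem
\ref{theo:index}, the condition on the index is automatic when $n=5$.
So these are all the smooth projective $\bG_a^5$-varieties of Picard
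number one, and the hypothesis on minimal rational tangents can be
dropped from \cite{FM}, Corollary 1.2.
\item Equality $r=3$ holds for $\bP^2$, for $Q_3$, and for the smooth
linear sections of $\Gr(2,5)$ of dimension four \cite{FM}. By the
previous item it never holds in dimension five. Can it hold in dimension
six or more?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AP}
I. Arzhantsev and A. Popovskiy,
{\em Additive actions on projective hypersurfaces},
in: Automorphisms in birational and affine geometry,
Springer Proc. Math. Stat. {\bf 79} (2014), 17--33; arXiv:1307.7341.

\bibitem{FH}
B. Fu and J.-M. Hwang,
{\em Euler-symmetric projective varieties},
Algebr. Geom. {\bf 7} (2020), 377--389; arXiv:1707.06764.

\bibitem{FM}
B. Fu and P. Montero,
{\em Equivariant compactifications of vector groups with high index},
C. R. Acad. Sci. Paris, Ser. I {\bf 357} (2019), 455--461;
numbering as in arXiv:1806.02010.

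\bibitem{Fur}
M. Furushima,
{\em The complete classification of compactifications of $\bC^3$ which
are projective manifolds with the second Betti number one},
Math. Ann. {\bf 297} (1993), 627--662.

\bibitem{HT}
B. Hassett and Yu. Tschinkel,
{\em Geometry of equivariant compactifications of $\bG_a^n$},
Internat. Math. Res. Notices (1999), no. 22, 1211--1230;
arXiv:math/9902073.

\bibitem{HM}
Z. Huang and P. Montero,
{\em Fano threefolds as equivariant compactifications of the vector
group}, Michigan Math. J. {\bf 69} (2020), 341--368;
numbering as in arXiv:1802.08090.

\bibitem{KL}
F. Knop and H. Lange,
{\em Commutative algebraic groups and intersections of quadrics},
Math. Ann. {\bf 267} (1984), 555--571.

\bibitem{KO}
S. Kobayashi and T. Ochiai,
{\em Characterizations of complex projective spaces and hyperquadrics},
J. Math. Kyoto Univ. {\bf 13} (1973), 31--47.

\bibitem{KPS}
A. Kuznetsov, Yu. Prokhorov and C. Shramov,
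{\em Hilbert schemes of lines and conics and automorphism groups of Fano
threefolds}, Jpn. J. Math. {\bf 13} (2018), 109--185.

\bibitem{Sh}
E. Sharoiko,
{\em Hassett--Tschinkel correspondence and automorphisms of the quadric},
Sb. Math. {\bf 200} (2009), 1715--1729.

\end{thebibliography}

\end{document}
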